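\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Chirally symmetric amplitudes of the decays $f_1\to a_0\pi,\rho\pi,\pi\pi\pi(\eta)$ and $f_1\to KK\pi$ in the $U(3)\times U(3)$ NJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete tree amplitude for the decay of an axial vector meson into three pseudoscalars is obtained in closed form in the bosonized NJL model. It holds for arbitrary quark masses and flavor dependent loop integrals, and it is proved to have the Adler zeros. The flavor Ward identity multiplies the $f_1a_0\pi$ vertex by a calculable factor $0.58$. The branching fraction of $f_1(1285)\to a_0\pi$, summed over charges, is then $40\%$, whereas the vertex without this factor gives $120\%$. The same parameters give $\Gamma(a_0\to\eta\pi)=58$~MeV and the ratio $0.97$ of the squared $K\bar K$ and $\eta\pi$ couplings of the $a_0(980)$, in agreement with experiment. The decay $f_1\to\rho\pi$ is shown to be governed by the $f_1$--$a_1$ mixing. Its branching fraction is estimated as $(0.9\text{--}1.9)\times10^{-3}$ times the $\rho\pi$ share of the $a_1$ width. The amplitudes of the three-body decays are given explicitly, but their phase space integrals are not evaluated.
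\end{abstract}

\maketitle

\section{Introduction}

The meson $f_1(1285)$ cannot decay into two pseudoscalars and lies below the $K^*\bar K$ threshold. Its decays into three pseudoscalars are therefore sensitive to the scalar mesons, to the $\pi$--$a_1$ transitions and to isospin breaking. The modes $a_0\pi$, $\eta\pi\pi$ and $K\bar K\pi$ are well established~\cite{PDG}. The isospin violating mode $\pi^+\pi^-\pi^0$ has been observed by the VES and BESIII collaborations, and an upper limit is known for $\rho\pi$~\cite{VES07,VES11,BES}. Theoretical descriptions based on kaon loops and on three-body unitarity are given in~\cite{Aceti,Achasov,Hu}.

The Nambu--Jona-Lasinio (NJL) model~\cite{NJL,Volkov86,ER,VR} relates these processes to a small number of quark parameters. It has been applied to the anomalous decays of the $f_1$~\cite{OPV}, to the $f_1a_0\pi$ vertex in a version with radial excitations~\cite{VV}, and to $\tau$ decays into three pseudoscalars~\cite{tau}.

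The modes $a_0\pi$, $\eta\pi\pi$, $\rho\pi$, $3\pi$ and $K\bar K\pi$ were calculated together by Volkov, Pivovarov and Nurlan~\cite{VPN}. Three points of that calculation need revision. First, the coupling constants contain flavor dependent loop integrals, while the vertices contain only divergent parts. This combination violates the flavor Ward identity. Second, the $\rho\pi$ amplitude lacks the $a_1$ pole and does not vanish for a soft pion, as the Adler condition~\cite{Adler} requires. Third, the quoted two-body branching fractions correspond to one charge state. After summation over charges, the $a_0\pi$ width exceeds the total width of the $f_1$.

In the present work, one formula is derived which contains all tree diagrams of these decays and satisfies both symmetry conditions. It restores the agreement with the $a_0\pi$ data without changing the quark masses or the cutoff, and it also describes the decays of the $a_0(980)$.

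Several ingredients are known. The nonlinear variables are those of~\cite{ER,BKY,BBR}, and they were applied to $a_1\to3\pi$ in~\cite{Prades}. The finite term in the coupling of a scalar to two Goldstone bosons was found in the chiral limit in~\cite{BBR}. The $f_1$--$a_1$ mixing was estimated in~\cite{Coon} and included in the linear sigma model in~\cite{Kovacs}. To our knowledge, the closed amplitude for unequal quark masses and the results for the $f_1$ obtained from it are new.

Section~\ref{s2} defines the Lagrangian. The general amplitude and its Adler zeros are derived in Section~\ref{s3}. Sections~\ref{s4}, \ref{s5} and \ref{s6} treat the modes $a_0\pi$ and $\pi\pi\eta$, $\rho\pi$ and $3\pi$, and $KK\pi$, respectively. The accuracy of the results is discussed in the Conclusion.

\section{Lagrangian of the NJL model}
\label{s2}

If one loop integral is used for all flavors, the divergent part of the quark determinant leads to the meson Lagrangian~\cite{Volkov86,ER}
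\begin{equation}
g^2\mathcal L_0=\tr\Big[-\tfrac14(L_{\mu\nu}^2+R_{\mu\nu}^2)+\tfrac12\mu^2(L_\mu^2+R_\mu^2)+\tfrac32D_\mu\Sigma D^\mu\Sigma^\dagger+\tfrac32h(\Sigma+\Sigma^\dagger)\Big]-3W .
\label{L0}
\end{equation}
Here $D_\mu\Sigma=\partial_\mu\Sigma-iL_\mu\Sigma+i\Sigma R_\mu$, the diagonal matrix $h$ is proportional to the current quark masses, and $W$ is the potential including the 't~Hooft term. We write
\begin{equation}
\Sigma=\xi\Phi\xi,\qquad \xi=e^{i\varphi},\qquad \Phi=\Phi^\dagger=\mathrm{diag}(m_u,m_d,m_s)+S,
\end{equation}
where $m_i$ are the constituent masses. The vector and axial vector fields are introduced by $\xi^\dagger L\xi=V+A+\Gamma+\Delta$ and $\xi R\xi^\dagger=V-A+\Gamma-\Delta$, with $\Gamma_\mu\pm\Delta_\mu=-i\xi^{\mp1}\partial_\mu\xi^{\pm1}$. Thus
\begin{equation}
\Gamma_\mu=-\tfrac i2[\varphi,\partial_\mu\varphi]+\dots,\qquad
\Delta_\mu=\partial_\mu\varphi-\tfrac16[\varphi,[\varphi,\partial_\mu\varphi]]+\dots
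\end{equation}
With $\nabla_\mu=\partial_\mu-i[V_\mu,\cdot\,]$, the field strengths are
\begin{equation}
V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu-i[V_\mu,V_\nu]-i[A_\mu,A_\nu],\qquad
A_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu .
\end{equation}
Under chiral transformations, $\Phi$, $A$, $V+\Gamma$, $\Delta$ and the field strengths are all conjugated by the same local unitary matrix.

In the standard model used in~\cite{VPN}, each meson is normalized by the integral containing its own quark masses,
\begin{equation}
I(m_i,m_j)=\frac{3}{16\pi^2}\int_0^{\Lambda^2}\frac{t\,dt}{(t+m_i^2)(t+m_j^2)} .
\end{equation}
We put $m=(m_u+m_d)/2$, $\delta=m_d-m_u$ and
\begin{equation}
g^2=\frac{3}{2I(m,m)},\qquad K_{ij}=\frac{I(m_i,m_j)}{I(m,m)},\qquad a_{ij}=\tfrac32(m_i+m_j)^2K_{ij}.
\end{equation}
The masses $m_i$ are the vacuum eigenvalues of $\Phi$. To keep this flavor dependence in a chirally invariant way, the functions have to be evaluated on the field $\Phi$ itself. We define $(\hat KX)_{ij}=K_{ij}X_{ij}$ in the basis where $\Phi$ is diagonal, with the eigenvalues of $\Phi$ as arguments, and similarly for other functions. The Lagrangian used below is
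\begin{align}
g^2\mathcal L={}&\tr\Big[-\tfrac12V_{\mu\nu}\hat KV^{\mu\nu}-\tfrac12A_{\mu\nu}\hat NA^{\mu\nu}+\tfrac32\nabla_\mu\Phi\,\hat K\nabla^\mu\Phi+A_\mu\hat aA^\mu
+\mu_V^2(V+\Gamma)^2+\mu_A^2(A+\Delta)^2\nonumber\\
&\quad+\tfrac32h(\xi\Phi\xi+\xi^\dagger\Phi\xi^\dagger)\Big]+\lambda\big[\tr(A+\Delta)\big]^2-3W(\Phi,\tr\varphi).
\label{L}
\end{align}
For $K=N=1$, $\lambda=0$ and $\mu_V=\mu_A$ it coincides with (\ref{L0}). Apart from the $h$ term and the $U(1)_A$ anomaly, each term is chirally invariant by itself.

The quark loop gives $N=K$, and the four-quark interaction gives $\mu_V=\mu_A$. Ref.~\cite{VPN} uses physical meson masses instead of the model ones. We reproduce this prescription by keeping $\mu_V$, $\mu_A$, the function $N$ with $N(m,m)=1$, the singlet constant $\lambda$ and the potential $W$ general. All derivations hold for any values of them. As in~\cite{VPN}, the momentum dependence of the quark loops is omitted, as are additional invariant vertices with convergent coefficients.

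The $SAA$ vertex is now fixed by flavor symmetry. For $m_i\ne m_k$, a small $S_{ik}$ is generated by the rotation $1+X$ with $X_{ik}=-S_{ik}/(m_i-m_k)$. In the eigenbasis of $\Phi$ the axial field is $A-[X,A]$. The part of $\tr A\hat aA$ linear in $S$ is therefore
\begin{equation}
2\sum_{ijk}a_{ik;j}\,S_{ik}A_{kj}\cdot A_{ji},\qquad a_{ik;j}=\frac{a_{ij}-a_{kj}}{m_i-m_k}.
\label{Ward}
\end{equation}
For $m_i=m_k$ the quotient becomes a derivative. For three light quarks this gives
\begin{equation}
a_{uu;u}=6m\gamma,\qquad
\gamma=1-\frac{g^2}{8\pi^2}\left(\frac{\Lambda^2}{\Lambda^2+m^2}\right)^2 .
\label{gamma}
\end{equation}
The divergent part of the quark triangle corresponds to $\gamma=1$. The factor $\gamma$ is the sharp cutoff analogue of the combination $1-\Gamma(1,x)/\Gamma(0,x)$ in the scalar coupling $c_d$ of~\cite{BBR}.

We take $m=270$~MeV, $m_s=420$~MeV, $\delta=4$~MeV and $\Lambda=1265$~MeV from~\cite{VPN}. Then
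\begin{equation}
g=6.02,\qquad K_{us}=0.795,\qquad K_{ss}=0.647,\qquad \gamma=0.580 .
\end{equation}
The finite term cannot be imitated by a suitable choice of the divergent integral. Indeed, (\ref{Ward}) requires $a_{us;u}=0.87$~GeV. The divergent part is $\frac32(3m+m_s)$ multiplied by $1$, $K_{us}$ or $K_{ss}$, and this is at least $1.19$~GeV.

It remains to define the external states. A pseudoscalar meson is a wave $\varphi=\varphi_ne^{ip_nx}$ accompanied by $A_\mu=-ip_{n\mu}\beta_ne^{ip_nx}$. The linear equation for $A$ gives
\begin{equation}
\hat a\beta_n=\mu_A^2(\varphi_n-\beta_n)+\lambda\,\tr(\varphi_n-\beta_n).
\label{beta}
\end{equation}
This accounts for the $\pi$--$a_1$, $K$--$K_1$ and $\eta$--$f_1$ transitions. For a meson with $i\neq j$ one finds $\beta_{ij}=z_{ij}\varphi_{ij}$ and $\varphi_{ij}=1/(\sqrt2F_{ij})$, where
\begin{equation}
z_{ij}=\frac{\mu_A^2}{\mu_A^2+a_{ij}},\qquad g^2F_{ij}^2=z_{ij}a_{ij},\qquad h_i+h_j=K_{ij}z_{ij}(m_i+m_j)M_{P,ij}^2 ,
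\label{zF}
\end{equation}
and $M_{P,ij}$ is its mass. An axial vector meson with momentum $P$ is a wave $A_\mu=C\epsilon_\mu e^{-iPx}$, where $\epsilon\cdot P=0$ and
\begin{equation}
\hat DC=-\lambda\,\tr C\cdot\mathbf 1,\qquad D_{il}=\mu_A^2+a_{il}-N_{il}P^2 .
\label{onshell}
\end{equation}
For the $f_1$, to first order in $\delta$, the matrix $C$ is diagonal with elements
\begin{equation}
c_{u,d}=\frac g2(\cos\phi\pm\theta),\qquad c_s=-\frac{g\sin\phi}{\sqrt{2N_{ss}}} .
\end{equation}
Here $\phi=24^\circ$~\cite{LHCb}, and $\theta=O(\delta)$ is the admixture of the $a_1^0$.

The masses used below are $M_\pi=138$, $M_K=496$, $M_\eta=548$, $M_\rho=775$, $M_{a_0}=980$, $M_{a_1}=1230$, $M_{f_1}=1282$ and $M_{f_1'}=1428$~MeV, and $\Gamma_{f_1}=23$~MeV~\cite{PDG}. With $\mu_V=M_\rho$ and $\mu_A^2=M_{a_1}^2-6m^2$ one obtains
\begin{equation}
z\equiv z_{ud}=0.711,\qquad z_K\equiv z_{us}=0.655,\qquad F_\pi=92.6~\text{MeV},\qquad F_K=101~\text{MeV}.
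\end{equation}
The constant $1/z$ is the $Z_\pi$ of~\cite{VPN}.

\section{Amplitude of the decay into three pseudoscalars}
\label{s3}

Tree diagrams are summed by solving the classical field equations with three pseudoscalar waves~\cite{BB,BG}. We assume that at most one final meson has a flavor singlet component, which is true for all modes considered here. The anomalous vertex $S(\tr\varphi)^2$ then does not contribute.

By parity, $V$ and $S$ start at second order in the waves, and $A$ and $\varphi$ contain odd orders. The first order field $A$ is a gradient, so $A_{\mu\nu}$ starts at third order. The third order part of $\varphi$ enters the equation for $A$ as a gradient and is removed by $\epsilon\cdot P=0$. Hence
\begin{equation}
\M=\frac{2}{g^2}\tr(C\,\epsilon\cdot J),
\label{MJ}
\end{equation}
where the cubic source in the equation for $A$ is
\begin{align}
J^\nu_{il}={}&-iN_{il}\,\partial_\mu\big([V^\mu,A^\nu]-[V^\nu,A^\mu]\big)_{il}-i[A_\mu,\hat KV^{\mu\nu}]_{il}
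-\tfrac16\mu_A^2[\varphi,[\varphi,\partial^\nu\varphi]]_{il}\nonumber\\
&+\sum_k\big(a_{ik;l}S_{ik}A^\nu_{kl}+a_{kl;i}A^\nu_{ik}S_{kl}\big).
\label{J}
\end{align}
The dependence of $\hat K$ and $\hat N$ on $S$ contributes only at higher orders.

Consider the ordering of mesons $1,2,3$ with flavors $(ij),(jk),(kl)$. Let $x_n$ and $z_nx_n$ be the corresponding elements of $\varphi_n$ and $\beta_n$. For the pair $(1,2)$ we put
\begin{equation}
q=p_1+p_2,\quad r=p_1-p_2,\quad d=m_i-m_k,\quad M_{ik}^2=\frac{\mu_V^2}{K_{ik}}+\tfrac32d^2,\quad y=1-\frac{3d^2}{2M_{ik}^2}.
\end{equation}
Here $M_{ik}$ is the vector meson mass. Write $V_{ik}=x_1x_2v$ and $S_{ik}=x_1x_2\sigma$. After removing the factor $x_1x_2$, one has $\Gamma=-r/2$, $\nabla\Phi=i(q\sigma+dv)$ and $V_{\mu\nu}=i(q_\mu w_\nu-q_\nu w_\mu)$, where $w=v-\frac12z_1z_2r$. The equations for $V$ and $\Phi$ at second order are
\begin{gather}
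-q^2w+q\,(q\cdot w)+\tfrac32d\,\sigma q+M_{ik}^2\big(v-\tfrac12yr\big)=0,\label{eqV}\\
K_{ik}(q^2\sigma+d\,q\cdot v)-U_{ik}\sigma=\tfrac23a_{ik;j}z_1z_2\,p_1\cdot p_2+\tfrac12(h_i+2h_j+h_k).\label{eqS}
\end{gather}
The vacuum condition is $h_i=\partial W/\partial m_i$. The rotation used in (\ref{Ward}) then gives the curvature of the potential, $U_{ik}=(h_i-h_k)/d$. In the isospin limit $U_{ud}=M_{a_0}^2$.

Contraction of (\ref{eqV}) with $q$ gives $q\cdot v=\frac12y\,q\cdot r-3d\,q^2\sigma/(2M_{ik}^2)$. The solution of the two equations is
\begin{gather}
v=\big(\omega+\tfrac12z_1z_2\big)r-\frac{q}{M_{ik}^2}\big(\omega\,q\cdot r+\tfrac32d\sigma\big),\qquad
\omega=\frac{M_{ik}^2(y-z_1z_2)}{2(M_{ik}^2-q^2)},\label{v}\\
\sigma=\frac{\frac12K_{ik}y\,d\,q\cdot r-\frac23a_{ik;j}z_1z_2\,p_1\cdot p_2-\frac12(h_i+2h_j+h_k)}{U_{ik}-K_{ik}y\,q^2}.\label{sigma}
\end{gather}
For $i=k$ the denominator of (\ref{sigma}) is the matrix $\partial^2W/\partial m_i\partial m_{i'}-K_{ii}q^2\delta_{ii'}$, which describes the mixing of the neutral scalars. Its inverse connects the flavor $i$ of the pair with the flavor $i'$ at the other vertex.

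The pair $(1,2)$ contributes to $\epsilon\cdot J_{il}$ the quantity $ix_1x_2x_3$ multiplied by
\begin{equation}
z_3\Big\{N_{il}\big[(P\cdot p_3)\,\epsilon\cdot v-(P\cdot v)\,\epsilon\cdot p_3\big]
+K_{ik}\big[(q\cdot p_3)\,\epsilon\cdot w+(w\cdot p_3)\,\epsilon\cdot p_3\big]-a_{ik;l}\,\sigma\,\epsilon\cdot p_3\Big\}.
\label{pair}
\end{equation}
The pair $(2,3)$ gives the mirror expression, with $1\leftrightarrow3$ and the flavor order reversed.

We now insert (\ref{v}). A vector $q$ in place of $v$ and $w$ turns the first square bracket into $-P^2\epsilon\cdot p_3$ and the second into zero. The term $\frac12z_1z_2r$ of $v$, added to its mirror image, gives $-\frac12N_{il}z_1z_2z_3P^2\,\epsilon\cdot p_2$. The double commutator in (\ref{J}) gives $\frac12\mu_A^2\,\epsilon\cdot p_2$. The complete amplitude is thus
\begin{gather}
\M=\frac{2i}{g^2}\sum_{\text{orderings}}\ \sum_{ijkl}C_{li}\,x_1x_2x_3\,T_{ijkl},\nonumber\\
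T_{ijkl}=\tfrac12\big(\mu_A^2-N_{il}z_1z_2z_3P^2\big)\,\epsilon\cdot p_2+R_{ijkl}(1,2;3)+R_{lkji}(3,2;1),
\label{master}
\end{gather}
where
\begin{align}
R_{ijkl}(1,2;3)={}&z_3\omega\Big\{N_{il}\big[(P\cdot p_3)\,\epsilon\cdot r-(P\cdot r)\,\epsilon\cdot p_3\big]
+K_{ik}\big[(q\cdot p_3)\,\epsilon\cdot r+(r\cdot p_3)\,\epsilon\cdot p_3\big]\Big\}\nonumber\\
&+z_3\left[\frac{N_{il}P^2}{M_{ik}^2}\big(\omega\,q\cdot r+\tfrac32d\sigma\big)-a_{ik;l}\,\sigma\right]\epsilon\cdot p_3 .
\label{R}
\end{align}
This expression contains the contact terms, the vector and scalar exchanges, and all vector--scalar and axial--pseudoscalar transitions. No expansion in quark mass differences has been made. It applies to the $a_1$ and $K_{1A}$ mesons as well.

Let us prove that (\ref{master}) has the Adler zeros. Suppose that the values of $h$ for the two quarks of a final meson add up to zero, so that it is massless by (\ref{zF}). Denote its matrix by $\varphi_0$ and let its momentum tend to zero. There are three cases in $R_{ijkl}(1,2;3)$.

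If the soft meson is the third one, $R$ vanishes. If it is the second one, then $r=q$ and $h_i+2h_j+h_k=h_i-h_k=U_{ik}d$, so (\ref{sigma}) gives $\sigma=-d/2$. If it is the first one, then $r=-q$ and, in the same way, $\sigma=d/2$. Using $\frac32d^2=M_{ik}^2(1-y)$ and (\ref{Ward}), we find in the last two cases
\begin{align}
R&\to\pm\tfrac12z_3\big[a_{il}-a_{kl}-N_{il}P^2(1-z_1z_2)\big]\,\epsilon\cdot p_3\nonumber\\
&=\pm\tfrac12\Big[z_3D_{il}-\big(\mu_A^2-N_{il}z_1z_2z_3P^2\big)-\frac{\lambda\,\delta_{kl}}{x_3}\tr(\varphi_3-\beta_3)\Big]\,\epsilon\cdot p_3 .
\label{soft}
\end{align}
The upper sign refers to the second meson, and the last step uses (\ref{beta}).

The two hard momenta satisfy $\epsilon\cdot(p_a+p_b)=0$. The middle term of (\ref{soft}) therefore cancels within each $T$, against the contact term or against its mirror image. The first term of (\ref{soft}), summed over the orderings, gives
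\begin{equation}
\M\to\frac{i}{g^2}\sum_{a\ne b}(\epsilon\cdot p_b)\,\tr\Big(\hat DC\,\big[[\varphi_a,\varphi_0],\beta_b\big]\Big).
\end{equation}
The $\lambda$ term gives the same double commutator with $\beta_b$ replaced by the unit matrix, and so it drops out. By (\ref{onshell}), $\hat DC$ is a multiple of the unit matrix, and the trace vanishes. This proves the statement.

The proof holds for any strange quark mass. For a charged pion it also holds for $m_u\neq m_d$, provided that $h_u+h_d=0$. The identity (\ref{Ward}) is essential, since it produces the difference $a_{il}-a_{kl}$ in (\ref{soft}).

\section{Decays $f_1\to a_0\pi$ and $f_1\to\pi\pi\eta$}
\label{s4}

Isospin breaking is neglected in this section. The $f_1a_0\pi$ vertex comes from the last line of (\ref{J}), with $S=g\tau^b/\sqrt6$ and $\beta=z\tau^b/(2F_\pi)$. Using $g^2F_\pi^2=6m^2z$, one obtains for each charge state
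\begin{equation}
\M(f_1\to a_0\pi)=-ig_{f_1a_0\pi}\,\epsilon\cdot p_\pi,\qquad g_{f_1a_0\pi}=2g\gamma\sqrt z\cos\phi=5.38 .
\label{a0pi}
\end{equation}
The width summed over $a_0^+\pi^-$, $a_0^-\pi^+$ and $a_0^0\pi^0$ is
\begin{equation}
\Gamma(f_1\to a_0\pi)=3\,\frac{g_{f_1a_0\pi}^2|\mathbf p|^3}{24\pi M_{f_1}^2}=9.3~\text{MeV},\qquad|\mathbf p|=236.5~\text{MeV}.
\end{equation}
The corresponding branching fraction and the experimental value~\cite{PDG} are
\begin{equation}
Br(f_1\to a_0\pi)=40\%,\qquad Br(f_1\to a_0\pi)_{PDG}=(38\pm4)\% .
\end{equation}

The vertex of~\cite{VPN} is $g\,z^{-1/2}\cos\phi\;\epsilon\cdot(p_{a_0}-A_\pi p_\pi)$ with $A_\pi=2z-1$. Since $\epsilon\cdot p_{a_0}=-\epsilon\cdot p_\pi$, it equals (\ref{a0pi}) at $\gamma=1$, up to a phase. It gives $9.2$~MeV for one charge state, which reproduces the $39.4\%$ quoted there. For three charge states it gives $27.6$~MeV, or $120\%$ of the total width. The closeness of our result to the number quoted in~\cite{VPN} is due to the accidental equality $3\gamma^2\approx1$.

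The decays of the $a_0$ provide a separate test of $\gamma$. The scalar couplings follow from the numerator of (\ref{sigma}) and from (\ref{zF}):
\begin{align}
G_{\eta\pi}(s)&=\frac{\sqrt z\sin\bar\theta_\eta}{F_\pi}\big[\gamma z_\eta(s-M_\eta^2-M_\pi^2)+M_\pi^2\big],\qquad
G_{\pi\pi}(s)=\frac{\sqrt z}{F_\pi}\big[\gamma z(s-2M_\pi^2)+M_\pi^2\big],\nonumber\\
G_{K\bar K}(s)&=\frac{\sqrt3}{2gF_K^2}\Big[\tfrac13a_{uu;s}z_K^2(s-2M_K^2)+K_{us}z_K(m+m_s)M_K^2\Big].
\label{G}
\end{align}
Here $G_{\eta\pi}$ and $G_{K\bar K}$ refer to the charged $a_0$, $G_{\pi\pi}$ refers to the nonstrange $f_0$, and $a_{uu;s}=0.879$~GeV. The light quark component of the $\eta$ is $\sin\bar\theta_\eta/(2F_\pi)$, with $\bar\theta_\eta=54.3^\circ$~\cite{VPN}. The ratio $z_\eta=\beta_{uu}/\varphi_{uu}$ differs from $z$ only through the singlet term in (\ref{beta}). This difference is small for the nearly octet $\eta$ and is neglected in the numbers. At $s=M_{a_0}^2$ we find
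\begin{equation}
G_{\eta\pi}=2.09~\text{GeV},\qquad
\Gamma(a_0\to\eta\pi)=\frac{G_{\eta\pi}^2|\mathbf p_\eta|}{8\pi M_{a_0}^2}=58~\text{MeV},\qquad
\frac{G_{K\bar K}^2}{G_{\eta\pi}^2}=0.97 .
\end{equation}
The Flatt\'e parameters of the Crystal Barrel collaboration~\cite{CB} correspond to
\begin{equation}
G_{\eta\pi}=\sqrt{16\pi}\,(324\pm15)~\text{MeV}=(2.30\pm0.11)~\text{GeV},\qquad G_{K\bar K}^2/G_{\eta\pi}^2=1.03\pm0.14,
\end{equation}
and the PDG range for the total width is $50$--$100$~MeV. With $\gamma=1$ the $\eta\pi$ width would be $162$~MeV. Thus the same calculated factor brings both widths into the measured range.

In the decay $f_1\to\pi^+\pi^-\eta$, the matrices $C$ and $N_{ii}$ are proportional to unity in the $u,d$ block. The first line of (\ref{J}) consists of commutators and drops out of the trace. For ideal mixing of the scalars, the complete amplitude is
\begin{equation}
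\M=ig_{f_1a_0\pi}\left[\frac{G_{\eta\pi}(s_{-\eta})}{M_{a_0}^2-s_{-\eta}}\,\epsilon\cdot p_+
+\frac{G_{\eta\pi}(s_{+\eta})}{M_{a_0}^2-s_{+\eta}}\,\epsilon\cdot p_-
+\frac{z_\eta}{z}\sin\bar\theta_\eta\,\frac{G_{\pi\pi}(s_{+-})}{M_{f_0}^2-s_{+-}}\,\epsilon\cdot p_\eta\right],
\end{equation}
where $s_{ab}=(p_a+p_b)^2$. At $M_\pi=0$, each of the three terms vanishes when either pion is soft. Physical scalar masses and widths can therefore be inserted without losing the Adler zeros.

In the narrow resonance approximation, the $a_0^\pm$ terms give $27\%\times Br(a_0\to\eta\pi)$. The measured total is $Br(f_1\to\pi^+\pi^-\eta)=(35\pm15)\%$~\cite{PDG}.

\section{Decays $f_1\to\rho\pi$ and $f_1\to\pi^-\pi^+\pi^0$}
\label{s5}

The condition (\ref{onshell}) implies $D_{uu}c_u=D_{dd}c_d$. To first order in $\delta$, one has $a_{uu}-a_{dd}=-12m\gamma\delta$ and hence
\begin{equation}
\theta=\frac{\Pi\cos\phi}{M_{f_1}^2-M_{a_1}^2},\qquad
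\Pi=-6m\gamma\delta-\nu M_{f_1}^2,\qquad \nu=\tfrac12(N_{uu}-N_{dd}).
\label{theta}
\end{equation}

The $\rho\pi$ amplitude follows from (\ref{pair}) with $\sigma=0$ and $v=w=e^*$, where $e$ is the polarization vector of the $\rho$. The $u$ and $d$ components of the $f_1$ correspond to opposite orderings in the commutators and enter with opposite signs. The normalization factors are $g/\sqrt2$ for the $\rho$ and $1/(\sqrt2F_\pi)$ for the pion. Since $(P+q)\cdot p_\pi=M_{f_1}^2-M_\rho^2$, we obtain
\begin{equation}
\M(f_1\to\rho^\pm\pi^\mp)=\pm\frac{iz}{F_\pi}\Big\{\theta\,(M_{f_1}^2-M_\rho^2)\,\epsilon\cdot e^*
+\nu\cos\phi\,\big[(P\cdot p_\pi)\,\epsilon\cdot e^*-(p_\pi\cdot e^*)(\epsilon\cdot p_\pi)\big]\Big\}.
\label{rhopi}
\end{equation}
Both terms vanish in the soft pion limit, where $M_{f_1}^2\to M_\rho^2$. The first term is $\theta$ times the $a_1^0\to\rho\pi$ amplitude.

When only divergent parts are kept, $\gamma=1$ and $\nu=0$. With $g_\pi=m/F_\pi$, the amplitude for $\rho^+\pi^-$ then becomes
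\begin{equation}
\M=-6i\,\delta\,g_\pi\cos\phi\;\epsilon\cdot e^*\times z\,\frac{M_{f_1}^2-M_\rho^2}{M_{f_1}^2-M_{a_1}^2}.
\end{equation}
The first factor is the amplitude of~\cite{VPN}. The second factor is absent there, although it is of zeroth order in $\delta$. It contains both the Adler zero and the nearby $a_1$ pole.

To estimate $\Pi$, we fix $N$ and $\lambda$ from the axial vector masses. In the nonstrange--strange basis, (\ref{onshell}) gives the squared mass matrix
\begin{equation}
\begin{pmatrix}M_{a_1}^2+2\lambda&\lambda\sqrt{2/N_{ss}}\\ \lambda\sqrt{2/N_{ss}}&(\mu_A^2+a_{ss}+\lambda)/N_{ss}\end{pmatrix}.
\end{equation}
The values of $M_{f_1}$, $M_{f_1'}$ and $\phi$ require the diagonal elements $1.709$ and $1.974$~GeV$^2$. Hence $\lambda=0.098$~GeV$^2$ and $N_{ss}=0.942$. The off-diagonal element is then $0.143$~GeV$^2$, close to the required $0.147$~GeV$^2$. Linear interpolation of $N$ in the quark masses gives
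\begin{equation}
\nu=\frac\delta2\,\frac{1-N_{ss}}{m_s-m}=7.8\times10^{-4},\qquad \Pi=-5.0\times10^{-3}~\text{GeV}^2 .
\end{equation}
This agrees with the tadpole estimate $-0.005$~GeV$^2$ of~\cite{Coon}. The choice $N=K$ would give $\Pi=-0.014$~GeV$^2$, but it also places the $\bar ss$ axial state at $1.65$~GeV or above, and we do not use it.

The difference $M_{f_1}^2-M_{a_1}^2=0.13$~GeV$^2$ is smaller than $M_{f_1}\Gamma_{a_1}$, so the $a_1$ width must be included. We do this in the Breit--Wigner approximation, adding $iM_{f_1}\Gamma_{a_1}$ to the denominator of $\theta$. The second term of (\ref{rhopi}) is then less than a tenth of the first and is neglected, together with electromagnetic mixing. The width summed over the two charge states is
\begin{equation}
\Gamma(f_1\to\rho\pi)=\frac{\Pi^2\cos^2\phi\;B\,\Gamma_{a_1}}{(M_{f_1}^2-M_{a_1}^2)^2+M_{f_1}^2\Gamma_{a_1}^2},
\label{rhowidth}
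\end{equation}
where $B\le1$ is the $\rho\pi$ share of the $a_1$ width. For $\Gamma_{a_1}=250$, $425$ and $600$~MeV, which span the PDG range, this gives $44B$, $29B$ and $21B$~keV. Thus
\begin{equation}
Br(f_1\to\rho\pi)=(0.9\text{--}1.9)\times10^{-3}\,B,\qquad Br(f_1\to\rho\pi)_{exp}<3.1\times10^{-3}\ \cite{VES11}.
\end{equation}
The constant amplitude of~\cite{VPN}, summed over both charges, gives $3.6\times10^{-3}$, slightly above the limit. The two results also differ in phase, by about $77^\circ$ for $\Gamma_{a_1}=425$~MeV.

The three-pion amplitude is given to all orders in $\delta$ by (\ref{master}). At first order it has a simple structure. The isoscalar part of $C$ annihilates the commutators in (\ref{J}), except for the piece proportional to $\nu$. Therefore
\begin{equation}
\M(f_1\to\pi^-\pi^+\pi^0)=\theta\,\M_{a_1}+\nu\cos\phi\,\M_N+\M_S .
\end{equation}
Here $\M_{a_1}$ is (\ref{master}) for $C=g\tau^3/2$ in the isospin limit, and $\M_N$ is its part proportional to $N$. Let $r_\pm=p_0-p_\pm$ and $\omega_\pm=\frac12(1-z^2)M_\rho^2/(M_\rho^2-s_{0\pm})$. The $\rho^0$ and $a_0^\pm$ exchanges cancel in the sum over the orderings, and
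\begin{align}
\M_{a_1}&=\frac{i}{gF_\pi^3}\Big[z\sum_\pm\omega_\pm(P^2-s_{0\pm})\,\epsilon\cdot r_\pm-\tfrac12(\mu_A^2-z^3P^2)\,\epsilon\cdot p_0\Big]
+\frac{2ig\gamma\sqrt z\,G_{\pi\pi}(s_{+-})}{M_{f_0}^2-s_{+-}}\,\epsilon\cdot p_0,\nonumber\\
\M_N&=\frac{iz}{gF_\pi^3}\Big[\sum_\pm\omega_\pm\big((P\cdot p_\mp)\,\epsilon\cdot r_\pm-(P\cdot r_\pm)\,\epsilon\cdot p_\mp\big)+\tfrac12z^2P^2\,\epsilon\cdot p_0\Big],\\
\M_S&=\frac{2}{g^2}\sum_{\text{pairs}}\sum_{i,k}\big(c_ia_{ik;i}+c_ka_{ik;k}\big)\Big|_{\theta=0}S_{ik}\;\epsilon\cdot A_{ki}.\nonumber
\end{align}
In $\M_S$, the field $S$ is given by (\ref{sigma}) for one pair of pions, and $A$ is given by (\ref{beta}) for the remaining pion. This term contains the $\pi^0$--$\eta$ and $a_0$--$f_0$ mixings and has only scalar poles. It does not affect the $\rho\pi$ amplitude (\ref{rhopi}).

The observed three-pion signal, $(3.0\pm0.9)\times10^{-3}$~\cite{PDG}, is concentrated near $\sqrt{s_{+-}}=M_{f_0(980)}$~\cite{VES07,BES}. It is attributed to kaon loops~\cite{Aceti,Achasov}, which lie beyond the tree approximation. It should therefore not be identified with the $\rho^\pm$ contribution. The latter is an additional broad component, whose size is estimated by (\ref{rhowidth}).

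\section{Decays $f_1\to KK\pi$}
\label{s6}

For the final state $K^+\bar K^0\pi^-$, three cyclic orderings contribute to (\ref{master}), with the weights $c_u$, $c_d$ and $c_s$. In the isospin limit the $\rho$ exchange cancels between the first two, since it is odd in $p_K-p_{\bar K}$. The amplitude is
\begin{align}
\M={}&ig_{f_1a_0\pi}\frac{G_{K\bar K}(s_{K\bar K})}{M_{a_0}^2-s_{K\bar K}}\,\epsilon\cdot p_\pi
+\frac{i}{\sqrt2g^2F_K^2F_\pi}\Big\{\tfrac12\big[(c_s-c_u)\mu_A^2-(N_{ss}c_s-c_u)\,zz_K^2M_{f_1}^2\big]\,\epsilon\cdot p_\pi\nonumber\\
&+\big[c_uR_{uusu}(\pi,K;\bar K)+c_sR_{suus}(K,\pi;\bar K)+(K\leftrightarrow\bar K)\big]\Big\}.
\label{KKpi}
\end{align}
The functions $R$ contain the $K^*$ and $K_0^*$ exchanges and the transitions between them. Isospin symmetry gives $\Gamma(f_1\to K\bar K\pi)=3\,\Gamma(f_1\to K^+\bar K^0\pi^-)$.

As a check, take $N=K=1$ and $\mu_A=\mu_V$. The residue at the $K^*$ pole is then proportional to $z_K(c_u-c_s)(M_{f_1}^2-M_{K^*}^2)$. From $D_{uu}c_u=D_{ss}c_s$ it follows that
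\begin{equation}
(c_u-c_s)(M_{f_1}^2-M_{K^*}^2)=\tfrac32(m+m_s)\big[(3m-m_s)c_u-(3m_s-m)c_s\big].
\end{equation}
The square bracket is the flavor factor found from the quark triangles in~\cite{VPN}. The amplitude (\ref{KKpi}) contains in addition the contact term, the $K^*$--$K_0^*$ transitions and the finite terms (\ref{Ward}).

\section{Conclusion}

The decays of an axial vector meson into three pseudoscalars have been described by the single amplitude (\ref{master}). It is exact at tree level for the Lagrangian (\ref{L}), for arbitrary quark masses, and it has the Adler zeros. The flavor dependence of the loop integrals forces a finite term in the scalar vertices. With this term, the parameters of~\cite{VPN} give $Br(f_1\to a_0\pi)=40\%$ for the sum of all charge states, $\Gamma(a_0\to\eta\pi)=58$~MeV and $G_{K\bar K}^2/G_{\eta\pi}^2=0.97$. None of these quantities was used as input.

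The $\rho\pi$ mode is dominated by the $a_1$ pole, and the remaining term in (\ref{rhopi}) is small. The estimated branching fraction is of order $10^{-3}$. An improvement of the VES limit by a factor of a few would test it.

The numerical results are less precise than the amplitudes. The widths were calculated for a narrow $a_0$. The finite part of the scalar wave function constant is not fixed by (\ref{Ward}); the expression of~\cite{BBR} would increase both $\Gamma(f_1\to a_0\pi)$ and $\Gamma(a_0\to\eta\pi)$ by about $40\%$. Imposing $\mu_A=\mu_V$ at fixed $g$ and $F_\pi$ gives $z=0.48$ and lowers the two results to $27\%$ and $19$~MeV. The agreement with the data thus shows that a $\bar qq$ description of these decays is possible, but it does not exclude the molecular description of~\cite{Aceti}.

The vector meson couplings are described poorly by the parameter set used here. Equation (\ref{v}) gives $g_{\rho\pi\pi}=(1-z^2)M_\rho^2/(2gF_\pi^2)=2.9$ instead of $6$, and the $a_1\to\rho\pi$ width comes out near $1$~GeV. For this reason the measured $a_1$ width was used in (\ref{rhowidth}). A reliable $K\bar K\pi$ branching fraction requires a refit of the vector sector. This refit and the integration of the three-body amplitudes over the Dalitz plot have not been carried out here.

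\end{document}
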